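\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,microtype}
\usepackage[british]{babel}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{\roman*)},leftmargin=*}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{observation}[equation]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\base}[1]{#1^{(0)}}
\newcommand{\inv}{^{-1}}
\newcommand{\sq}{^{\otimes2}}
\newcommand{\Cc}{\mathrm{C_c}}
\newcommand{\Cb}{\mathrm{C_b}}
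\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Hils}{\mathcal H}
\newcommand{\Ltwo}{\mathcal L^2}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\inpro}[2]{\langle#1,#2\rangle}
\newcommand{\htens}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\supp}{supp}

\title[Composing arbitrary topological correspondences]{Composing arbitrary topological correspondences: densities and obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holkar composes topological correspondences of locally compact groupoids with Haar systems under the assumption that the bispaces are Hausdorff and second countable. We treat arbitrary topological correspondences. The tensor product of the associated $\Cst$-correspondences is always a completion of a space of half-densities on the balanced product of the bispaces. This balanced product is a topological correspondence if and only if a separation condition holds and a \v Cech class vanishes. Either condition can fail, and in either case the tensor product need not come from any topological correspondence. For Hausdorff groupoids we determine the closure of the class of topological correspondences under composition.
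\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A topological correspondence between locally compact groupoids with Haar systems, $(G,\alpha)$ and $(H,\beta)$, consists of a bispace $X$, proper for $H$, and of measures on the fibres of $X\to\base H$. The measures are preserved by $H$, and they are preserved by $G$ up to a continuous cocycle, the adjoining function. Holkar introduced this notion in~\cite{Hol1}, with no Hausdorffness or countability assumption, and attached to it a $\Cst$-correspondence $\Hils(X)$ from $\Cst(G,\alpha)$ to $\Cst(H,\beta)$.

Let $X\colon G_1\to G_2$ and $Y\colon G_2\to G_3$ be topological correspondences, and put $Z=X\times_{\base{G_2}}Y$ and $\Omega=Z/G_2$. If $X$ and $Y$ are Hausdorff and second countable, the main theorem of~\cite{Hol2} makes $\Omega$ a topological correspondence with
\[
\Hils(X)\htens_{\Cst(G_2)}\Hils(Y)\simeq\Hils(\Omega).
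\]
One would like to know whether \emph{any} two topological correspondences can be composed in this way. We answer this question as follows.
\begin{enumerate}
\item With no hypothesis on $X$ and $Y$, the tensor product is canonically the completion of a space of half-densities on $\Omega$ (Theorem~\ref{thm:main}).
\item This structure on $\Omega$ is a topological correspondence if and only if a separation condition (S) holds and a class in $\check{\mathrm H}^1(\Omega/G_3,\underline\R)$ vanishes. Condition (S) holds if $Y$ is Hausdorff or if $G_2$ acts freely on $X$. The class vanishes if $X/G_2$ or $\Omega/G_3$ is paracompact (Theorem~\ref{thm:main} and Corollary~\ref{cor:classical}).
\item Neither obstruction can be avoided by a different construction. For each of them we give an example in which the tensor product is not isomorphic to $\Hils(W)$ for \emph{any} topological correspondence $W$ (Theorems~\ref{thm:nonHaus} and~\ref{thm:nonpara}). The first example is second countable and \'etale, and the second is Hausdorff.
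\item For Hausdorff groupoids, the composites of two topological correspondences are exactly the \emph{twisted correspondences} of Definition~\ref{def:twisted}. These form a bicategory on which $\Hils$ is a homomorphism. The same holds for arbitrary groupoids and free right actions (Theorem~\ref{thm:factor} and Corollary~\ref{cor:bicat}).
\end{enumerate}

The following situation explains the method. Let $G_2=\R^+_*$ act on $Y=\R$ by dilations, and let $X$ be a principal $G_2$-bundle. Then $\Omega$ is a real line bundle. Lebesgue measure on its fibres is defined only up to a factor, and to fix the factor continuously is to trivialise the bundle. The $0$-cochain chosen in~\cite{Hol2} does this, and it may not exist. The square of a half-density, however, can be integrated over a fibre without any choice. We therefore absorb the adjoining function into an equivariant line bundle. The bundles of two correspondences can be tensored and pushed down to $\Omega$, and the measures then descend canonically. Whether the resulting bundle is trivial becomes a separate question.
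\smallskip

The closest later results that we know are two bicategories. Holkar~\cite{Hol3} constructs one from topological correspondences of second countable Hausdorff groupoids. Antunes, Ko and Meyer~\cite{AKM} allow non-Hausdorff groupoids, but their groupoids and correspondences are \'etale and their right actions are free. Theorem~\ref{thm:main} contains the composition theorems of both articles. It is stated in~\cite{Hol2,Hol3} that second countability may be replaced by paracompactness of $\Omega$. Theorem~\ref{thm:nonpara} shows that this is not so. The argument there needs a cut-off function on $Z$ to be $G_3$-invariant, so the relevant space is $\Omega/G_3$. The second countable case is not affected.

Several of our tools are borrowed. Half-densities and test functions on non-Hausdorff spaces are used in this context by Connes~\cite{Connes}. The descent of measures in Proposition~\ref{prop:mu} adapts the argument of~\cite{Hol2}, which for groups is in~\cite{Bourbaki}. Proper actions of non-Hausdorff groupoids, their balanced products and their cut-off functions were studied by Tu~\cite{Tu}. The estimate by the $I$-norm in Theorem~\ref{thm:module} uses the factorisation familiar from~\cite{Renault,BHM}. We consider only full $\Cst$-algebras.
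\smallskip

The first section fixes conventions, introduces twisted correspondences and constructs their $\Cst$-correspondences. This construction does not use the disintegration theorem, so it needs no separability. The second section contains the composition theorem and its consequences. The third contains the counterexamples.

\section{Preliminaries}

\subsection{Revision}
Compact spaces are Hausdorff, and a space is locally compact if each point has a compact neighbourhood. All groupoids are locally compact, have a Hausdorff space of units, and carry a Haar system with full support. We write $r$ and $s$ for the range and source maps, and also for the momentum maps of left and right actions. We put $G^u=r\inv(u)$ and $X_u=s\inv(u)$. The spaces $G^u$ are Hausdorff \cite[Proposition~2.8]{Tu}. Range maps are open, and hence so are the projections onto orbit spaces. We lift convergent nets along open maps, passing to subnets without comment.

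For a locally compact space $X$, let $\Cc(X)$ be the linear span of the continuous compactly supported functions on Hausdorff open subsets, extended by zero. The algebra $\Cst(G,\alpha)$ is the completion of $\Cc(G)$ in the largest $\Cst$-norm dominated by
\[
\|\phi\|_I=\sup_u\max\Bigl\{\int|\phi(\gamma)|\dd\alpha^u(\gamma),\int|\phi(\gamma\inv)|\dd\alpha^u(\gamma)\Bigr\}.
\]

A right action of $H$ on a locally compact space $X$ is \emph{proper} if the set $\{(x,\eta):x\in K,\ x\eta\in K'\}$ is compact for all compact $K,K'\subseteq X$. This is one of the characterisations listed in~\cite{Hol2}. It is equivalent to the following two conditions on nets.
\begin{enumerate}[label=(P\arabic*)]
\item If $x_i\to x$ and $x_i\eta_i\to x'$, then a subnet of $(\eta_i)$ converges to some $\eta$ with $x\eta=x'$.
\item If $x_i\to x$, $s(x_i)\to\zeta$ in $H$ and $x\zeta=x$, then $\zeta$ is a unit.
\end{enumerate}
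Both follow from properness by taking compact neighbourhoods of the limits. Conversely, (P1) makes the above set quasi-compact. If a net $(x_i,\eta_i)$ has limits $(x,\eta)$ and $(x',\eta')$ in that set, then $x=x'$, $x\eta=x\eta'$ and $s(x_i)=\eta_i\eta_i\inv\to\eta'\eta\inv$, so (P2) gives $\eta=\eta'$.

Condition (P1) alone is properness in the sense of~\cite{Tu}. Condition (P2) is automatic if $H$ is Hausdorff or the action is free. In general it is not, and it is needed for $\Hils(X)$ to be defined; see Remark~\ref{rem:P2}.

\begin{definition}[\cite{Hol1}]\label{def:top}
A \emph{topological correspondence} from $(G,\alpha)$ to $(H,\beta)$ consists of a locally compact $G$-$H$-bispace $X$ with proper $H$-action, an $H$-invariant continuous family of Radon measures $\lambda$ along $s\colon X\to\base H$, and an $H$-invariant continuous cocycle $\Delta\colon G\ltimes X\to\R^+_*$, such that
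\[
\iint F(\gamma\inv,x)\dd\alpha^{r(x)}(\gamma)\dd\lambda_u(x)
=\iint (F\Delta)(\gamma,\gamma\inv x)\dd\alpha^{r(x)}(\gamma)\dd\lambda_u(x)
\]
for all $u\in\base H$ and $F\in\Cc(G\ltimes X)$.
\end{definition}

That $\Delta$ is an $H$-invariant cocycle is used throughout~\cite{Hol2}. It follows from the displayed identity when the measures have full support, and we include it in the definition. We do not need the assumption of~\cite{Hol1,Hol2} that the measures are non-zero and $\sigma$-finite. The composite measures below are non-zero if the given ones are, and $\sigma$-finite if the bispaces are $\sigma$-compact. In our counterexamples all given measures have both properties.

\subsection{Density bundles and proper actions}
A \emph{density bundle} on $X$ is a locally trivial complex line bundle $L$ with structure group $\R^+_*$. Conjugation, absolute values and inequalities make sense in its fibres. The logarithms of the transition functions define a class $[L]\in\check{\mathrm H}^1(X,\underline\R)$, where $\underline\R$ is the sheaf of continuous real functions. This class vanishes if and only if $L$ has a strictly positive continuous section. On a paracompact Hausdorff space a partition of unity provides such a section.

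The space $\Cc(X,L)$ of \emph{test sections} is defined like $\Cc(X)$. If $X$ is Hausdorff, it consists of the continuous sections with compact support. We call $F$ the \emph{dominated limit} of $(F_n)$ if $|F-F_n|\le h/n$ for a test section $h$. Positive linear maps preserve dominated limits.

An \emph{$L$-measure} on a locally compact Hausdorff space is a positive linear functional on the test sections of $L$. In a local trivialisation it is a Radon measure, and we write it as an integral. Let $X\to B$ be continuous with $B$ and all fibres Hausdorff. A family $(\lambda_b)$ of $L$-measures on the fibres is \emph{continuous} if $b\mapsto\lambda_b(f)$ is continuous for each $f\in\Cc(X,L)$. The next lemma is standard; compare~\cite{KS}.

\begin{lemma}\label{lem:test}
Let $L$ and $M$ be density bundles on locally compact spaces $X$ and $T$, and let $X\to B\leftarrow T$ be continuous maps to a locally compact Hausdorff space.
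\begin{enumerate}
\item Given an open cover of $X$, the space $\Cc(X,L)$ is spanned by the spaces $\Cc(U,L)$ with $U$ open, Hausdorff and contained in a member of the cover.
\item Multiplication by a continuous section and restriction to a closed subset take test sections to test sections. Every test section on a closed subset is such a restriction.
\item Every test section of $L\boxtimes M$ on $X\times_BT$ is a dominated limit of finite sums of sections $f\otimes g$, where $f\in\Cc(X,L)$ and $g\in\Cc(T,M)$. The dominating section may be taken to be such a sum.
\item Integration against a continuous family of $L$-measures along $X\to B$ maps $\Cc(X\times_BT,L\boxtimes M)$ into $\Cc(T,M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), use a finite partition of unity inside the Hausdorff open set on which a given summand lives. This reduces (ii) to Hausdorff spaces and trivial bundles, where it follows from Tietze's theorem. It also reduces (iii) and (iv) to $F\in\Cc(U\times_BV)$ with $U$ and $V$ Hausdorff and open. Extend $F$ to $U\times V$, approximate it by the Stone--Weierstra\ss{} theorem, and multiply by a product of two bump functions which equals $1$ on its support. This gives (iii). Claim (iv) is clear for $f\otimes g$. So the integral of $F$ is a uniform limit of continuous functions supported in a fixed compact subset of $V$.
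\end{proof}

Part (iii) also gives Fubini's theorem for test sections. An action on a density bundle always means a continuous action by positive linear maps which covers the action on the base.

\begin{lemma}\label{lem:proper}
Let $(H,\beta)$ act properly on $X$, and let $L$ and $M$ be $H$-equivariant density bundles on $X$.
\begin{enumerate}
\item If a net $(x_i)$ converges to both $x$ and $x'$, then $x'=x\zeta$ for a limit $\zeta$ of a subnet of $(s(x_i))$. Each $X_u$ is Hausdorff, and $X$ is Hausdorff if $H$ is. The space $X/H$ is locally compact and Hausdorff.
\item If $U\subseteq X$ is open, $f\in\Cc(U,L)$ and $g\in\Cc(X,M)$, then $(x,\eta)\mapsto f(x)\otimes g(x\eta)\cdot\eta\inv$ is a test section on $U\times_{s,r}H$.
\item The quotient $L/H$ is a density bundle on $X/H$, whose continuous sections are the invariant continuous sections of $L$. The formula
\[
\Av f(x)=\int f(x\eta)\cdot\eta\inv\dd\beta^{s(x)}(\eta)
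\]
defines a surjection $\Av\colon\Cc(X,L)\to\Cc(X/H,L/H)$.
\item Every compact $C\subseteq X/H$ has a \emph{cut-off function}, that is, a finite sum $c=\sum c_i$ with $0\le c_i\in\Cc(U_i)$, $U_i$ open and Hausdorff, and $\Av c=1$ on $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Apply (P1) with $\eta_i=s(x_i)$. If this net is constant or $H$ is Hausdorff, then $\zeta=s(x)$. By (P1) the orbit relation is closed. As the quotient map is open, $X/H$ is Hausdorff and locally compact.

(ii): We may assume that $U$ is Hausdorff and that $g\in\Cc(V,M)$ with $V$ open and Hausdorff. The open set $\{(x,\eta):x\in U,\ x\eta\in V\}$ is Hausdorff by the argument following (P2). Our section is continuous on it and has compact support there by properness.

(iii) and (iv): Given $x\in X$, take a Hausdorff open $U\ni x$ and $k\in\Cc(U)$ equal to $1$ near $x$. By (ii) and Lemma~\ref{lem:test}(iv), $k\Av f\in\Cc(U,L)$. So $\Av f$ is continuous. It is invariant and vanishes outside the preimage of a compact subset of $X/H$. If $f\ge0$ and $f(x)>0$, then $\Av f>0$ on an invariant neighbourhood of $x$. This trivialises $L$ equivariantly there, so $L/H$ is a density bundle.

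Given $C$, choose finitely many $0\le d_i\in\Cc(U_i)$ with $D=\sum\Av d_i\ge1$ on $C$, and put $c_i=d_i/\max(D,1)$. Finally, if $g\in\Cc(X/H,L/H)$ and $c$ is a cut-off function for $\supp g$, then $g=\Av(cg)$.
\end{proof}

\subsection{Twisted correspondences}
Let $(G,\alpha)$ act on the left of a space $X$ and of a density bundle on it. For a test section $\Phi$ of the pull-back of this bundle to $G\times_{r,r}X$, define test sections
\[
J\Phi(x)=\int\Phi(\gamma,x)\dd\alpha^{r(x)}(\gamma),\qquad
\Phi^\flat(\gamma,x)=\gamma\cdot\Phi(\gamma\inv,\gamma\inv x).
\]

\begin{definition}\label{def:twisted}
A \emph{twisted correspondence} from $(G,\alpha)$ to $(H,\beta)$ is a triple $(X,L,\lambda)$, where:
\begin{enumerate}
\item $X$ is a locally compact $G$-$H$-bispace with proper $H$-action;
\item $L$ is a density bundle on $X$ with commuting actions of $G$ and $H$;
\item $\lambda$ is a continuous family of $L\sq$-measures along $s\colon X\to\base H$ which is $H$-invariant, that is, $\int F(x\eta)\cdot\eta\inv\dd\lambda_{r(\eta)}(x)=\lambda_{s(\eta)}(F)$;
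\item each $\lambda_u$ is $G$-invariant, that is, $\lambda_u(J\Phi)=\lambda_u(J\Phi^\flat)$ for all $\Phi\in\Cc(G\times_{r,r}X_u,L\sq)$.
\end{enumerate}
An \emph{isomorphism} is an equivariant homeomorphism, covered by an equivariant positive isomorphism of the bundles, which preserves the measures.
\end{definition}

For $f,g\in\Cc(X,L)$, $\phi\in\Cc(G)$ and $\psi\in\Cc(H)$ put
\begin{equation}\label{eq:ops}
\left\{\begin{aligned}
(\phi f)(x)&=\int\phi(\gamma)\,\gamma\cdot f(\gamma\inv x)\dd\alpha^{r(x)}(\gamma),\\
(f\psi)(x)&=\int\psi(\eta\inv)\,f(x\eta)\cdot\eta\inv\dd\beta^{s(x)}(\eta),\\
\inpro fg(\eta)&=\int\overline{f(x)}\;g(x\eta)\cdot\eta\inv\dd\lambda_{r(\eta)}(x).
\end{aligned}\right.
\end{equation}
By Lemmas~\ref{lem:test}(iv) and~\ref{lem:proper}(ii), we have $\phi f,f\psi\in\Cc(X,L)$ and $\inpro fg\in\Cc(H)$.

\begin{observation}\label{obs:untwist}
A topological correspondence is a twisted one with $L=X\times\C$ and $\gamma\cdot(x,t)\cdot\eta=(\gamma x\eta,\Delta^{1/2}(\gamma,x)t)$. Then \eqref{eq:ops} gives the operations of~\cite{Hol1}. Conversely, let $\ell$ be an $H$-invariant strictly positive continuous section of the bundle of a twisted correspondence. Define $\Delta$ by $\gamma\cdot\ell(x)=\Delta^{1/2}(\gamma,x)\ell(\gamma x)$. With the measures $h\mapsto\lambda_u(h\ell^2)$, condition (iv) becomes the identity in Definition~\ref{def:top}. Thus $(X,L,\lambda)$ is isomorphic to a topological correspondence if and only if
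\[
o(X)=[L/H]\in\check{\mathrm H}^1(X/H,\underline\R)
\]
vanishes.
\end{observation}

\begin{remark}\label{rem:P2}
Suppose that only (P1) is required in Definition~\ref{def:top}, but that the inner products still lie in $\Cc(H)$. Then (P2) holds at every $x\in\supp\lambda_{s(x)}$. Indeed, take $x_i$ and $\zeta$ as in (P2), and pass to a universal subnet. For every $\psi\in\Cc(H)$ we have $\lim\psi(s(x_i))=\sum\psi(\zeta')$, where $\zeta'$ runs over all limits of $(s(x_i))$; this is checked on each Hausdorff open set. Let $\psi=\inpro ff$, where $f\ge0$ lives on a Hausdorff open set and $f(x)>0$. By continuity of $\lambda$ the limit is $\psi(s(x))$. As $\psi\ge0$ and $\psi(\zeta)>0$, we get $\zeta=s(x)$.
\end{remark}

\begin{theorem}\label{thm:module}
For every twisted correspondence $(X,L,\lambda)$, the operations~\eqref{eq:ops} make $\Cc(X,L)$ a bimodule with a positive inner product. Its Hausdorff completion $\Hils(X)$ is a $\Cst$-correspondence from $\Cst(G,\alpha)$ to $\Cst(H,\beta)$.
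\end{theorem}
\begin{proof}
The bimodule identities and the relations $\inpro f{g\psi}=\inpro fg*\psi$ and $\inpro fg^*=\inpro gf$ follow from Fubini's theorem, the invariance of the Haar systems and Definition~\ref{def:twisted}(iii). The relation $\inpro f{\phi g}(\eta)=\inpro{\phi^*f}g(\eta)$ is Definition~\ref{def:twisted}(iv) for
\[
\Phi(\gamma,x)=\phi(\gamma)\,\overline{f(x)}\;\gamma\cdot g(\gamma\inv x\eta)\cdot\eta\inv .
\]
This is a test section on $G\times_{r,r}X_{r(\eta)}$ because $g$ is continuous on $X_{s(\eta)}$.

\smallskip\noindent\textbf{Positivity.}
Let $U\subseteq X$ be open and Hausdorff. For a test section $F$ of $L$ on $U\times_{s,r}H$ put
\[
q(F)(\eta)=\iint\overline{F(x,\xi\inv)}\,F(x,\xi\inv\eta)\dd\lambda_{s(\xi)}(x)\dd\beta^{r(\eta)}(\xi).
\]
Suppose that $F=\sum_jg_j\otimes\psi_j$. The matrix $(\lambda_u(\overline{g_j}g_k))_{j,k}$ is positive, continuous in $u$ and compactly supported. Let $(e_{jk})$ be its square root. Then $q(F)=\sum_j\psi_j'^**\psi_j'$ with $\psi'_j=\sum_k(e_{jk}\circ r)\psi_k$. So $q(F)$ is an element of $\Cc(H)$ which is positive in $\Cst(H,\beta)$. For a general $F$, take such sums $F_n$ and $h$ with $|F-F_n|\le h/n$ and $|F|\le h$. Then $|q(F)-q(F_n)|\le3q(h)/n$, so $q(F_n)\to q(F)$ in the $I$-norm.

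Now let $f\in\Cc(X,L)$. Choose a cut-off function $\sum c_i$ for a compact set which contains the image of $\{f\ne0\}$. By Lemma~\ref{lem:proper}(ii), $F^i(x,\xi)=c_i(x)^{1/2}f(x\xi)\cdot\xi\inv$ is a test section on $U_i\times_{s,r}H$. The $H$-invariance of $\lambda$ gives
\[
q(F^i)(\eta)=\iint c_i(x\xi)\,\overline{f(x)}\;f(x\eta)\cdot\eta\inv\dd\lambda_{r(\eta)}(x)\dd\beta^{r(\eta)}(\xi).
\]
Hence $\inpro ff=\sum_iq(F^i)$ is an $I$-norm limit of positive elements, and so is positive.

\smallskip\noindent\textbf{Boundedness of the left action.}
Fix a state $\tau$ on $\Cst(H,\beta)$ and $f,g\in\Cc(X,L)$. The functional $a\mapsto\tau\inpro f{(a\circ r)f}$ on $\Cb(\base G)$ is positive. It defines a Radon measure $\nu_f$ on $\base G$ of mass at most $\tau\inpro ff$. Put $\theta(\phi)=\tau\inpro f{\phi g}$ and
\[
\nu(\phi)=\frac12\iint\phi(\gamma)\dd\alpha^u(\gamma)\dd\nu_f(u)+\frac12\iint\phi(\gamma\inv)\dd\alpha^u(\gamma)\dd\nu_g(u).
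\]
We claim that $|\theta(\phi)|\le\nu(|\phi|)$ for all $\phi\in\Cc(G)$.

First let $\phi\in\Cc(U)$ with $U$ open and Hausdorff. The space $U\times_{r,r}X$, with $H$ acting on the second factor and with the measures $\lambda_u\circ J$, is a twisted correspondence from the trivial group to $H$. So its inner product is positive. Write $\phi=\phi_1\phi_2$ with $\phi_1,\phi_2\in\Cc(U)$ and $\phi_1=|\phi_2|=|\phi|^{1/2}$. Put
\[
f'(\gamma,x)=\phi_1(\gamma)f(x),\qquad g'(\gamma,x)=\phi_2(\gamma)\,\gamma\cdot g(\gamma\inv x).
\]
Then $\inpro{f'}{g'}=\inpro f{\phi g}$, and $\inpro{f'}{f'}=\inpro f{(a_1\circ r)f}$ with $a_1(u)=\int|\phi|\dd\alpha^u$. By Definition~\ref{def:twisted}(iv), $\inpro{g'}{g'}=\inpro g{(a_2\circ r)g}$ with $a_2(u)=\int|\phi(\gamma\inv)|\dd\alpha^u(\gamma)$. The Cauchy--Schwarz inequality gives the claim for $\phi$.

In general, $\phi$ is a finite sum of elements of spaces $\Cc(U_i)$, where each $U_i$ is open and relatively compact in a Hausdorff open set. By the first case, $\theta$ and $\nu$ are given on $U_i$ by finite Radon measures $\theta_i$ and $\nu_i$ with $|\theta_i|\le\nu_i$. Moreover, $\theta_i=\theta_j$ on $U_i\cap U_j$. The formula defining $\nu$ computes the $\nu_i$-integral of any bounded Borel function on $U_i$. For the indicator function of an open set this follows by taking a directed supremum of functions in $\Cc(U_i)$, and the monotone class theorem gives the rest. With $E_i=U_i\setminus\bigcup_{j<i}U_j$ we obtain
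\[
|\theta(\phi)|=\Bigl|\sum_i\int_{E_i}\phi\dd\theta_i\Bigr|\le\sum_i\nu(1_{E_i}|\phi|)=\nu(|\phi|).
\]
This proves the claim. Hence $|\tau\inpro f{\phi g}|\le\frac12\|\phi\|_I(\tau\inpro ff+\tau\inpro gg)$. For $\phi\neq0$, take $f=\phi g/\|\phi\|_I$ and vary $\tau$ to get $\inpro{\phi g}{\phi g}\le\|\phi\|_I^2\inpro gg$. So the left action extends to $\Cst(G,\alpha)$.

\smallskip\noindent\textbf{Nondegeneracy.}
Dominated limits are norm limits, because $|f|\le h$ implies $|\inpro ff|\le\inpro hh$ pointwise. Given $f$, choose $\phi\in\Cc(G)$ with $\int\phi\dd\alpha^{r(x)}=1$ whenever $f(x)\ne0$. Then $f=J(\phi\otimes f)$. By Lemma~\ref{lem:test}(iii), applied to $(\phi\otimes f)^\flat$, the section $\phi\otimes f$ is a dominated limit of sums of sections $\phi'(\gamma)\,\gamma\cdot f'(\gamma\inv x)$. So $f$ is a limit of sums of products $\phi'f'$.
\end{proof}

\section{Composition of correspondences}

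\subsection{Preparation for composition}
Fix twisted correspondences
\[
(X,L_X,\alpha)\colon(G_1,\chi_1)\to(G_2,\chi_2),\qquad (Y,L_Y,\beta)\colon(G_2,\chi_2)\to(G_3,\chi_3).
\]
Let $Z=X\times_{\base{G_2}}Y$ and $L_Z=L_X\boxtimes L_Y$. The groupoid $G_2$ acts on $Z$ by $(x,y)\gamma=(x\gamma,\gamma\inv y)$, and on $L_Z$ by the same rule. This commutes with the actions of $G_1$ on the first factor and of $G_3$ on the second. Put
\[
\Omega=Z/G_2,\qquad L_\Omega=L_Z/G_2.
\]
The quotient maps are open, so $G_1$ and $G_3$ act continuously on both quotients. For $u\in\base{G_3}$ let $Z_u=X\times_{\base{G_2}}Y_u$, so that $\Omega_u=Z_u/G_2$.

If $Y$ is not Hausdorff, the action of $G_2$ on $Z$ need not be proper, even when $G_2$ is trivial. The following substitute always holds.

\begin{lemma}\label{lem:Z}
The action of $G_2\times G_3$ on $Z$ is proper, and so is the action of $G_2$ on each $Z_u$.
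\end{lemma}
\begin{proof}
Let $(x_i,y_i)\to(x,y)$ and $(x_i\gamma_i,\gamma_i\inv y_i\eta_i)\to(x',y')$. By (P1) for $X$, we may assume that $\gamma_i\to\gamma$ with $x\gamma=x'$. Then $\gamma_i\inv y_i\to\gamma\inv y$. By (P1) for $Y$, we may assume that $\eta_i\to\eta$ with $\gamma\inv y\eta=y'$. Next, suppose that $(s(x_i),s(y_i))\to(\gamma,\zeta)$ and that $(\gamma,\zeta)$ fixes $(x,y)$. Then $\gamma$ is a unit by (P2) for $X$, and hence $\zeta$ is a unit by (P2) for $Y$. For $Z_u$, use the same arguments with $\eta_i=u$, which forces $\eta=u$.
\end{proof}

By Lemma~\ref{lem:proper}, each $\Omega_u$ is locally compact and Hausdorff, and $L_\Omega$ restricts to a density bundle on it. From now on $\Av$ denotes averaging over $G_2$. It is defined fibre by fibre on all test sections on $Z$. For a test section $F$ of $L_Z\sq$ on $Z$ or on $Z_u$ put
\[
m_u(F)=\iint F(x,y)\dd\alpha_{r(y)}(x)\dd\beta_u(y).
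\]
For $F\in\Cc(Z,L_Z\sq)$, this is continuous in $u$ by Lemma~\ref{lem:test}(iv).

\begin{proposition}\label{prop:mu}
There is a unique $L_\Omega\sq$-measure $\mu_u$ on $\Omega_u$ with $\mu_u\circ\Av=m_u$. The family $\mu$ is $G_3$-invariant, and each $\mu_u$ is $G_1$-invariant.
\end{proposition}
\begin{proof}
Let $F\in\Cc(Z_u,L_Z\sq)$ and $c\in\Cc(Z_u)$. By Lemmas~\ref{lem:Z}, \ref{lem:proper}(ii) and~\ref{lem:test}(iv),
\[
\Psi(\gamma,y)=\int F(x,y)\,c(x\gamma,\gamma\inv y)\dd\alpha_{r(y)}(x)
\]
is a test section of $L_Y\sq$ on $G_2\times_{r,r}Y_u$. The $G_2$-invariance of $\alpha$ gives
\[
\Psi^\flat(\gamma,y)=\int c(x,y)\,F(x\gamma,\gamma\inv y)\cdot\gamma\inv\dd\alpha_{r(y)}(x).
\]
So the identity $\beta_u(J\Psi)=\beta_u(J\Psi^\flat)$ reads
\[
m_u(F\Av c)=m_u(c\Av F).
\]
Choose a cut-off function $c$ with $F\Av c=F$. We see that $\Av F=0$ implies $m_u(F)=0$. Since $\Av$ is surjective, $\mu_u$ exists as a linear functional and is unique. It is positive because $\mu_u(g)=m_u(cg)$ for a cut-off function $c$ for $\supp g$.

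The family $m$ is $G_3$-invariant because $\beta$ is, and $\Av$ commutes with $G_3$. So $\mu$ is $G_3$-invariant.

Let $\Phi\in\Cc(G_1\times_{r,r}\Omega_u,L_\Omega\sq)$. For a suitable cut-off function $c$, the test section $\tilde\Phi(\gamma_1,z)=c(z)\Phi(\gamma_1,[z])$ on $G_1\times_{r,r}Z_u$ has average $\Phi$ in the second variable. Averaging commutes with $\flat$ because the actions commute, and with $J$ by Fubini's theorem. Therefore
\[
\mu_u(J\Phi)=m_u(J\tilde\Phi)=m_u(J\tilde\Phi^\flat)=\mu_u(J\Phi^\flat).
\]
The middle equality is the $G_1$-invariance of $\alpha_{r(y)}$, integrated over $y$.
\end{proof}

It remains to see how the spaces $\Omega_u$ fit together. This is governed by the following condition.
\begin{enumerate}[label=(S)]
\item If $x\gamma=x$ and some net in $Z$ converges to both $(x,y)$ and $(x,\gamma\inv y)$, then $\gamma\inv y=y$.
\end{enumerate}
It holds if $G_2$ acts freely on $X$. It also holds if $Y$ is Hausdorff, and in particular if $G_3$ is Hausdorff.

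\begin{lemma}\label{lem:local}
If \textup{(S)} holds, then $Z$ is covered by $G_2$-invariant open sets on which $G_2$ acts properly.
\end{lemma}
\begin{proof}
Call two points of $Z$ \emph{inseparable} if some net converges to both. This relation is the closure of the diagonal, so it is closed. It is $G_2$-invariant: if $z_i\to z,z'$ and $z\gamma$ is defined, lift $\gamma$ to a net $\gamma_i\to\gamma$ such that $z_i\gamma_i$ is defined; then $z_i\gamma_i\to z\gamma,z'\gamma$. Call two points \emph{twins} if they are distinct, inseparable and have the same first coordinate.

We claim that each $z=(x,y)$ has an open neighbourhood $O$ such that $OG_2$ contains no pair of twins. Otherwise, by invariance, there are nets $z_j\to z$, $z'_j\to z$ and $(\gamma_j)$ such that $z_j\gamma_j$ and $z'_j$ are twins. Apply (P1) to the first coordinates. We may then assume that $\gamma_j\to\gamma$ with $x\gamma=x$. So $z_j\gamma_j\to z\gamma=(x,\gamma\inv y)$, and $z\gamma$ is inseparable from $z$. By (S), $z\gamma=z$. Hence $z_j\gamma_j$ and $z_j'$ eventually lie in one Hausdorff open neighbourhood of $z$. This is impossible for twins.

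The action on the open set $OG_2$ inherits (P2) from $X$. To check (P1), let $z_i\to z'$ and $z_i\gamma_i\to z''$ in $OG_2$. By (P1) for $X$, we may assume that $\gamma_i\to\gamma$, where $z'\gamma$ and $z''$ have the same first coordinate. Both points are limits of $(z_i\gamma_i)$, and they are not twins. So they are equal.
\end{proof}

\begin{proposition}\label{prop:S}
The space $\Omega$ is locally compact with a proper action of $G_3$ if and only if \textup{(S)} holds. In this case $L_\Omega$ is a density bundle, and $\Av$ maps $\Cc(Z,L_Z^{\otimes n})$ onto $\Cc(\Omega,L_\Omega^{\otimes n})$ for $n=1,2$.
\end{proposition}
\begin{proof}
Assume (S). Apply Lemma~\ref{lem:proper} to each open set given by Lemma~\ref{lem:local}, and use Lemma~\ref{lem:test}(i) on $Z$ and on $\Omega$. This shows that $\Omega$ is locally compact and proves the last sentence.

Let $\omega_i\to[z]$ and $\omega_i\eta_i\to[z']$. We lift these nets to $z_i\to z$ and $z_i\gamma_i\eta_i\to z'$. Then Lemma~\ref{lem:Z} gives (P1) for $\Omega$. For (P2), let $\omega_i\to\omega=[x,y]$, $s(\omega_i)\to\zeta$ and $\omega\zeta=\omega$. Lift $(\omega_i)$ to a net $(x_i,y_i)\to(x,y)$. As $y_i=y_is(y_i)$, this net also converges to $(x,y\zeta)$. We have $(x,y\zeta)=(x\gamma,\gamma\inv y)$ for some $\gamma$. So (S) gives $y\zeta=y$, and $\zeta$ is a unit by (P2) for $Y$.

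Conversely, suppose that $x\gamma=x$, $\gamma\inv y\ne y$, and that $(x_i,y_i)$ converges to $(x,y)$ and to $(x,\gamma\inv y)$. By Lemma~\ref{lem:proper}(i), we may assume that $s(y_i)\to\zeta$ with $y\zeta=\gamma\inv y$. Then $\zeta$ is not a unit, but $[x,y]\zeta=[x\gamma,\gamma\inv y]=[x,y]$. So (P2) fails for $\Omega$.
\end{proof}

\subsection{Composition of topological correspondences}

\begin{definition}[Composition]
The \emph{composite} $Y\circ X$ is the triple $(\Omega,L_\Omega,\mu)$ together with the space of sections $\mathcal D=\Av(\Cc(Z,L_Z))$.
\end{definition}

No choice enters this definition.

\begin{theorem}\label{thm:main}
Let $X\colon(G_1,\chi_1)\to(G_2,\chi_2)$ and $Y\colon(G_2,\chi_2)\to(G_3,\chi_3)$ be arbitrary topological correspondences or, more generally, twisted ones.
\begin{enumerate}
\item The formulae~\eqref{eq:ops} for $(\Omega,L_\Omega,\mu)$ make $\mathcal D$ a bimodule with a positive $\Cc(G_3)$-valued inner product. Its Hausdorff completion $\Hils(\Omega)$ is a $\Cst$-correspondence from $\Cst(G_1,\chi_1)$ to $\Cst(G_3,\chi_3)$. The map $f\otimes g\mapsto\Av(f\otimes g)$ extends to an isomorphism
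\[
\Hils(X)\htens_{\Cst(G_2,\chi_2)}\Hils(Y)\simeq\Hils(\Omega).
\]
\item The triple $(\Omega,L_\Omega,\mu)$ is a twisted correspondence if and only if \textup{(S)} holds. In this case $\mathcal D=\Cc(\Omega,L_\Omega)$, so $\Hils(\Omega)$ is the $\Cst$-correspondence of Theorem~\ref{thm:module}.
\item The triple is isomorphic to a topological correspondence if and only if \textup{(S)} holds and $o(\Omega)\in\check{\mathrm H}^1(\Omega/G_3,\underline\R)$ vanishes.
\end{enumerate}
\end{theorem}
\begin{proof}
(i): The first two formulae in~\eqref{eq:ops} also define actions on $\Cc(Z,L_Z)$, and $\phi(f\otimes g)\psi=\phi f\otimes g\psi$. Fubini's theorem gives $\Av(\phi F)=\phi\Av F$ and $\Av(F\psi)=(\Av F)\psi$. So $\mathcal D$ is a bimodule and $\Av$ is a bimodule map.

Let $F,F'\in\Cc(Z,L_Z)$, $\eta\in G_3$ and $u=r(\eta)$. The section $k(\omega)=\Av F'(\omega\eta)\cdot\eta\inv$ is continuous on $\Omega_u$, and $\overline{\Av F}\,k=\Av(\overline Fk)$. Hence
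\begin{equation}\label{eq:ip}
\inpro{\Av F}{\Av F'}(\eta)=m_u(\overline Fk)=\iint\overline{F(z)}\;F'(z\gamma\eta)\cdot\eta\inv\gamma\inv\dd\chi_2(\gamma)\dd m_u(z).
\end{equation}
By Lemma~\ref{lem:proper}(ii) for the proper action of $G_2\times G_3$, the integrand is a test section in the variables $(x,y,\gamma,\eta)$. We integrate over $\gamma$, $x$ and $y$ in turn. Lemma~\ref{lem:test}(iv) shows that the result lies in $\Cc(G_3)$.

Now let $F=f\otimes g$ and $F'=f'\otimes g'$, and integrate over $x$ first. Then \eqref{eq:ip} becomes
\[
\int\overline{g(y)}\int\inpro f{f'}(\gamma)\;\gamma\cdot g'(\gamma\inv y\eta)\cdot\eta\inv\dd\chi_2^{r(y)}(\gamma)\dd\beta_u(y)
=\inpro g{\inpro f{f'}g'}(\eta).
\]
This is the inner product of $f\otimes g$ and $f'\otimes g'$ in $\Hils(X)\htens\Hils(Y)$, where such tensors span a dense subspace.

By Lemma~\ref{lem:test}(iii), every $v\in\mathcal D$ satisfies $|v-v_n|\le h/n$, where $h$ and the $v_n$ are sums of sections $\Av(f\otimes g)$. So $\inpro{v_n}{v_n}\to\inpro vv$ and $\inpro{v-v_n}{v-v_n}\to0$ in the $I$-norm. Thus the inner product on $\mathcal D$ is positive, and our map extends to a unitary onto $\Hils(\Omega)$. In the same way $\phi v_n\to\phi v$ for $\phi\in\Cc(G_1)$. So the unitary carries the representation of $\Cst(G_1,\chi_1)$ to one that extends the action of $\Cc(G_1)$ on $\mathcal D$.

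(ii): By Propositions~\ref{prop:mu} and~\ref{prop:S}, it only remains to check that $\mu$ is continuous when (S) holds. Every test section of $L_\Omega\sq$ has the form $\Av F$, and $\mu_u(\Av F)=m_u(F)$ is continuous in $u$.

(iii): Combine (ii) with Observation~\ref{obs:untwist}.
\end{proof}

We translate this into the language of~\cite{Hol2}.

\begin{corollary}\label{cor:classical}
Let $X$ and $Y$ be topological correspondences with adjoining functions $\Delta_1$ and $\Delta_2$, and assume \textup{(S)}. Then $o(\Omega)=0$ if and only if there is a continuous $G_3$-invariant function $b\colon Z\to\R^+_*$ with
\[
b(x\gamma,\gamma\inv y)=\Delta_2(\gamma\inv,y)\,b(x,y).
\]
Such a function makes $\Omega$ a topological correspondence with adjoining function $\Delta_1(\gamma_1,x)\,b(x,y)/b(\gamma_1x,y)$ and with $\Hils(\Omega)\simeq\Hils(X)\htens\Hils(Y)$. It exists in each of the following cases:
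\begin{enumerate}
\item $\Omega/G_3$ is paracompact;
\item $X/G_2$ is paracompact, for instance because $X$ is $\sigma$-compact;
\item $\Delta_2=1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\mathbf 1$ be the unit section of $L_Z=Z\times\C$. The conditions on $b$ say that $\ell=b^{1/2}\mathbf 1$ is invariant under $G_2$ and $G_3$. So the first two assertions follow from Observation~\ref{obs:untwist} and Theorem~\ref{thm:main}. Cases (i) and (iii) are now clear.

In case (ii), take a locally finite partition of unity $(\rho_j)$ on $X/G_2$ with compact supports. Let $c_j\in\Cc(X)$ be the product of $\rho_j$ with a cut-off function for $\supp\rho_j$. For $z=(x,y)$ put
\[
\ell(z)=\sum_j\int c_j(x\gamma)\,\mathbf 1(z\gamma)\cdot\gamma\inv\dd\chi_2^{s(x)}(\gamma).
\]
The $j$th term vanishes unless $\rho_j([x])\ne0$, so the sum is locally finite. To see that each term is continuous, multiply it by bump functions on Hausdorff open sets $U\subseteq X$ and $V\subseteq Y$. Lemma~\ref{lem:proper}(ii) for $X$ and Lemma~\ref{lem:test}(iv) show that the product is a test section on the Hausdorff space $U\times_{\base{G_2}}V$. The section $\ell$ is strictly positive and $G_2$-invariant. It is $G_3$-invariant because $\mathbf 1$ is, and because $c_j$ does not depend on $y$.
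\end{proof}

In the trivialisation by $\ell$, the measures on $\Omega$ are those which disintegrate $b\,m_u$, and the isomorphism averages the function $(f\otimes g)b^{-1/2}$ over $G_2$. So case (ii) contains the main theorem of~\cite{Hol2}. For second countable bispaces which need not be Hausdorff, it shows that (S) is the only obstruction.

\subsection{The closure under composition}
We now show that the class of twisted correspondences is no larger than necessary.

\begin{theorem}\label{thm:factor}
Every twisted correspondence $(X,L,\lambda)\colon(G,\alpha)\to(H,\beta)$ is isomorphic to the composite of two topological correspondences $X'\colon G\to K$ and $Y'\colon K\to H$, where $K$ acts freely on $X'$. If $G$ is Hausdorff, so is $K$. If $H$ acts freely on $X$, it acts freely on $Y'$.
\end{theorem}
\begin{proof}
The groupoid $G$ acts on the locally compact Hausdorff space $Q=X/H$. Cover $Q$ by open sets $Q_i$ over which $L/H$ is trivial. Let $\kappa\colon\tilde Q=\bigsqcup Q_i\to Q$ be the canonical local homeomorphism, and write $r$ for $r\circ\kappa$. Put
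\[
K=\{(a,\gamma,a')\in\tilde Q\times G\times\tilde Q: s(\gamma)=r(a'),\ \kappa(a)=\gamma\kappa(a')\}.
\]
This is a locally compact groupoid with unit space $\tilde Q$. By Lemma~\ref{lem:test}(i), summation over the fibres of a local homeomorphism preserves test sections. So $F\mapsto\int\sum_{a'}F(a,\gamma,a')\dd\alpha^{r(a)}(\gamma)$ is a Haar system on $K$.

Let $X'=G\times_{s,r}\tilde Q$. Here $G$ acts by left multiplication, and $(\gamma,a)(a,\gamma',a')=(\gamma\gamma',a')$. The map $(x',k)\mapsto(x',x'k)$ is a homeomorphism onto the closed set $\{((\gamma,a),(\gamma',a')):\gamma\kappa(a)=\gamma'\kappa(a')\}$. So the action of $K$ is free and proper. Give $X'$ the trivial bundle and the measures $F\mapsto\int F(\xi\inv,a)\dd\alpha^{r(a)}(\xi)$. They form a $K$-invariant continuous family. They are also $G$-invariant, since the two sides of Definition~\ref{def:twisted}(iv) are the integrals of $\Phi(\xi\inv\xi',(\xi\inv,a))$ and $\Phi(\xi'^{-1}\xi,(\xi'^{-1},a))$ over $\xi,\xi'\in G^{r(a)}$. Thus $X'$ is a topological correspondence with adjoining function $1$.

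Let $Y'=\tilde Q\times_QX$, with actions $(a,\gamma,a')(a',x)\eta=(a,\gamma x\eta)$. Give it the pull-back of $L$ and the measures $F\mapsto\int\sum_aF(a,x)\dd\lambda_u(x)$. The action of $H$ is proper because $\tilde Q$ is Hausdorff. The measures form an $H$-invariant continuous family. Summation over $a$ and $a'$ maps test sections on $K\times_{r,r}Y'_u$ to test sections on $G\times_{r,r}X_u$ and commutes with $\flat$. So the measures are $K$-invariant. Since $Y'/H=\tilde Q$, we have $o(Y')=0$. Thus $Y'$ is isomorphic to a topological correspondence.

The fibre product of $X'$ and $Y'$ consists of the triples $(\gamma,a,x)$ with $s(\gamma)=r(x)$ and $\kappa(a)=[x]$. The map $(\gamma,a,x)\mapsto\gamma x$ is an open surjection onto $X$ whose fibres are the $K$-orbits. With the action of $G$ on $L$, it identifies $(\Omega,L_\Omega)$ equivariantly with $(X,L)$. For a test section $F$ of $L_Z\sq$ put $\Phi(\gamma,x)=\sum_aF(\gamma\inv,a,x)$. Then $m_u(F)=\lambda_u(J\Phi)$ and $\Av F=J\Phi^\flat$. So $m_u=\lambda_u\circ\Av$ by Definition~\ref{def:twisted}(iv), that is, $\mu=\lambda$.
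\end{proof}

\begin{corollary}\label{cor:bicat}
Each of the following is a bicategory, with isomorphisms as $2$-arrows:
\begin{enumerate}
\item Hausdorff groupoids with Haar systems, and all twisted correspondences;
\item all groupoids with Haar systems, and the twisted correspondences with free right action.
\end{enumerate}
In both cases $\Hils$ is a homomorphism to the bicategory of $\Cst$-correspondences, and every arrow is isomorphic to a composite of two arrows which are topological correspondences.
\end{corollary}
\begin{proof}
Condition (S) holds in both cases, and composition is functorial for isomorphisms. Freeness is preserved: if $(x,y\eta)=(x\gamma,\gamma\inv y)$, then first $\gamma$ and then $\eta$ is a unit.

The identity arrow on $(G,\alpha)$ is $G$ with the trivial bundle and the measures $\alpha\inv$; its $\Cst$-correspondence is $\Cst(G,\alpha)$. The unit isomorphisms are $[\gamma,x]\mapsto\gamma x$ and $[x,\eta]\mapsto x\eta$. The first preserves the measures by the last computation in the proof of Theorem~\ref{thm:factor}, with $\tilde Q=Q$. The second does so by Definition~\ref{def:twisted}(iii).

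For composable arrows $X,Y,W$, both iterated composites are the quotient of the triple fibre product by the two middle groupoids, and likewise for the bundles. Let $f,g,h$ be test sections of the squares of the three bundles. Both composite measures send the double average of $f\otimes g\otimes h$ to its iterated integral over $X$, $Y$ and $W$. By Lemma~\ref{lem:test}(iii), applied twice, these values determine the measures. This gives the associativity isomorphism. The coherence diagrams commute on representatives.

The isomorphisms of Theorem~\ref{thm:main} are natural. They respect associativity, because both ways of combining them send an elementary tensor to its double average. They respect units, because $\Av(\phi\otimes f)=\phi f$ and $\Av(f\otimes\psi)=f\psi$. The last assertion is Theorem~\ref{thm:factor}.
\end{proof}

\section{Examples}

Theorem~\ref{thm:main} concerns the balanced product. When its conditions fail, one might still hope to realise the tensor product on another bispace. The two examples below rule this out in general.

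\begin{example}[Failure of (S)]\label{ex:nonHaus}
Let $H=[0,1]\cup\{k\}$ be the interval with a doubled origin. It is an \'etale bundle of groups over $[0,1]$, with fibre $\{0,k\}\simeq\Z/2$ at $0$ and trivial fibres elsewhere; compare \cite[Example~2.3]{Tu}. Every $\psi\in\Cc(H)$ satisfies
\begin{equation}\label{eq:jump}
\lim_{t\downarrow0}\psi(t)=\psi(0)+\psi(k).
\end{equation}
Let $G_1$ be the trivial group, $G_2=\Z/2$ and $G_3=H$. Let $X$ be a point. Let $Y=H$, where $H$ acts by right multiplication and the generator $\sigma$ of $\Z/2$ exchanges $0$ and $k$ and fixes all other points. With counting measures everywhere, $X$ and $Y$ are topological correspondences with adjoining function $1$. Condition (S) fails because $0$ and $k$ are inseparable.

Here $\Omega=[0,1]$. The measure $\mu_t$ has mass $1/2$ for $t>0$ and mass $1$ for $t=0$. The elements of $\mathcal D$ jump accordingly: they satisfy $\lim_{t\downarrow0}v(t)=2v(0)$.
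\end{example}

\begin{theorem}\label{thm:nonHaus}
In Example~\ref{ex:nonHaus}, $\Hils(X)\htens\Hils(Y)$ is not isomorphic to $\Hils(W)$ for any twisted correspondence $W$, and in particular not for any topological one.
\end{theorem}
\begin{proof}
The maps $\epsilon_\pm(\psi)=\psi(0)\pm\psi(k)$ extend to characters of $\Cst(H)$. In the tensor product, $\inpro{1\otimes g}{1\otimes g'}=g^**(g'+g'\circ\sigma)$. So $\epsilon_-$ vanishes on all inner products, and $\epsilon_+$ does not.

Let $(W,L,\nu)$ be a twisted correspondence from the trivial group to $H$. Let $f\in\Cc(U,L)$ with $U$ open and Hausdorff, and put $\psi=\inpro ff$. Then $\psi(t)=\nu_t(|f|^2)$ is continuous on $[0,1]$. By~\eqref{eq:jump}, $\psi(k)=0$, so $\epsilon_+(\psi)=\epsilon_-(\psi)$. Such sections $f$ span a dense subspace. By the Cauchy--Schwarz inequality, if $\epsilon_-$ vanishes on all inner products of $\Hils(W)$, then so does $\epsilon_+$.
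\end{proof}

The second example needs an oriented real line bundle which is not trivial. Such phenomena on non-paracompact spaces are known; see~\cite{Schroeer}. We give a locally compact instance.

\begin{example}\label{ex:plank}
Let $D$ be a discrete space, and let $D_1\subseteq D$ be uncountable with uncountable complement. Write $D^+$ and $\N^+$ for the one-point compactifications. The locally compact Hausdorff space $B=(D^+\times\N^+)\setminus\{(\infty,\infty)\}$ is the union of the open sets $B'=D^+\times\N$ and $B''=D\times\N^+$. Put $g(d,n)=n\,1_{D_1}(d)$ on their discrete intersection. Let $p\colon E\to B$ be the oriented real line bundle with transition function $\exp g$.

This bundle has no strictly positive continuous section. Otherwise $g=g'-g''$, with $g'$ continuous on $B'$ and $g''$ continuous on $B''$. A continuous real function on $D^+$ is constant off a countable set. So there are $d_0\in D\setminus D_1$ and $d_1\in D_1$ with $g'(d_0,n)=g'(d_1,n)$ for all $n$. Then $n=g''(d_0,n)-g''(d_1,n)$, although the right side is bounded.
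\end{example}

\begin{example}[Half-densities on $E$]\label{ex:E}
The bundle of groups $N=E\oplus E^*$ over $B$ has a canonical Haar system, because the transition functions preserve Lebesgue measure on $\R\oplus\R$. It acts on $E$ by $(v,\xi)\cdot e=e+v$; the summand $E^*$ serves only to provide the Haar system. Let $G=N\ltimes E$ with the induced Haar system. Regard $B$ as a groupoid with only units.

Let $L$ be the bundle of half-densities along the fibres $E_b$ of $p$, with $G$ acting by translation. Let $\lambda_b$ be the integration of densities over $E_b$. Then $(E,L,\lambda)$ is a twisted correspondence from $G$ to $B$. Condition (iv) holds because $\lambda_b$ is translation invariant and $N_b$ is abelian. The fibre of $\Hils(E)$ at $b$ is the space $\Ltwo(E_b)$ of square-integrable half-densities.
\end{example}

\begin{proposition}\label{prop:rigid}
There is no topological correspondence $W\colon G\to B$ with $\Hils(W)\simeq\Hils(E)$.
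\end{proposition}
\begin{proof}
Suppose there is one, and regard it as a twisted correspondence $(W,M,\nu)$. Then $M$ has a strictly positive continuous section $\mathbf 1$, and $W$ is Hausdorff by Lemma~\ref{lem:proper}(i). The action of $G$ amounts to an action of $N$ for which $r\colon W\to E$ is equivariant. The isomorphism induces unitaries $V_b\colon\Ltwo(W_b,\nu_b)\to\Ltwo(E_b)$ which intertwine the representations of $\Cc(G)$. In particular, $S_b=\supp\nu_b$ is not empty.

\smallskip\noindent\textbf{Multiplications and translations.}
For $a\in\Cb(E)$ and $\phi\in\Cc(G)$ we have $(a\circ r)(\phi f)=((a\circ r)\phi)f$ in both modules. By nondegeneracy, $V_b$ intertwines multiplication by $a\circ r$ with multiplication by $a$. Taking $a$ to vanish on $E_b$, we find $r(S_b)\subseteq E_b$.

So $\nu_b$ lives on the closed set $W_b\cap r\inv(E_b)$, on which the group $N_b$ acts. Put $(U_nf)(w)=n\cdot f(n\inv w)$. Definition~\ref{def:twisted}(iv) for $\Phi(n,w)=\varphi(n)F(w)$ gives
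\[
\int\varphi(n)\,\nu_b(F)\dd n=\int\varphi(n\inv)\,\nu_b(U_nF)\dd n\qquad(\varphi\in\Cc(N_b)).
\]
By continuity, $\nu_b(U_nF)=\nu_b(F)$ for all $n$. So $U_n$ is unitary on $\Ltwo(W_b,\nu_b)$, and the same holds on $\Ltwo(E_b)$. In both spaces $U_n(\phi f)=\phi_nf$, where $\phi_n\in\Cc(G)$ extends the left translate by $n$ of the restriction of $\phi$ to $N_b\ltimes E_b$. So $V_b$ intertwines the operators $U_n$ as well.

\smallskip\noindent\textbf{The supports form a copy of $E$.}
Define the continuous map $\rho\colon W\to W$ by $\rho(w)=(-r(w),0)\cdot w$. It satisfies $\rho((v,0)\cdot w)=\rho(w)$. For $h\in\Cb(W)$, multiplication by $h\circ\rho$ therefore commutes with all $U_{(v,0)}$ and with all multiplication operators. Translations and multiplication operators act irreducibly on $\Ltwo(E_b)\simeq\Ltwo(\R)$. So $h\circ\rho$ is constant on $S_b$. As $h$ is arbitrary, $\rho(S_b)$ is a single point $\sigma(b)$, and $r(\sigma(b))$ is the origin of $E_b$.

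The map $\sigma\colon B\to W$ is continuous. Indeed, let $O$ be an open neighbourhood of $\sigma(b_0)$. There is $0\le F\in\Cc(\rho\inv(O),M\sq)$ with $\nu_{b_0}(F)>0$. For $b$ near $b_0$ we have $\nu_b(F)>0$, and hence $\sigma(b)\in O$.

Thus $j(e)=(e,0)\cdot\sigma(p(e))$ is a continuous section of $r\colon W\to E$. As $W$ is Hausdorff, $j$ is a closed embedding. Every $w\in S_b$ equals $(r(w),0)\cdot\rho(w)=j(r(w))$, so $S_b\subseteq j(E_b)$.

\smallskip\noindent\textbf{The contradiction.}
The formula $\ell(j(e))=(e,0)\cdot\mathbf 1(\sigma(p(e)))$ defines a strictly positive continuous section of $M$ over $j(E)$ which is invariant under translations. For $h\in\Cc(E)$ put $\kappa_b(h)=\nu_b((h\circ r)\ell^2)$. The integrand extends to a test section on $W$, so this is continuous in $b$. Each $\kappa_b$ is a non-zero translation invariant Radon measure on $E_b$. In a local trivialisation it is therefore a positive multiple of Lebesgue measure, and the factor is continuous in $b$. So the positive vector $e(b)\in E_b$ with $\kappa_b([0,e(b)])=1$ depends continuously on $b$. This contradicts Example~\ref{ex:plank}.
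\end{proof}

\begin{theorem}\label{thm:nonpara}
There are Hausdorff groupoids with Haar systems and topological correspondences $X\colon G_1\to G_2$ and $Y\colon G_2\to G_3$ such that $\Hils(X)\htens\Hils(Y)$ is not isomorphic to $\Hils(W)$ for any topological correspondence $W\colon G_1\to G_3$. They can be chosen so that both right actions are free, all measures are non-zero and $\sigma$-finite with full support, and $X$, $Y$ and $\Omega$ are paracompact and Hausdorff.
\end{theorem}
\begin{proof}
The first assertion follows from Proposition~\ref{prop:rigid} and Theorems~\ref{thm:factor} and~\ref{thm:main}. To make $\Omega$ paracompact, we replace $B$ by an equivalent groupoid.

Let $(B_i)$ be the cover of $B$ by the compact open sets $D^+\times\{n\}$ and $\{d\}\times\N^+$. Each point lies in one or two of them. Put $\tilde B=\bigsqcup B_i$, and let $R=\tilde B\times_B\tilde B$ with counting measures. Pulling back the bundle and the measures makes $\tilde E=E\times_B\tilde B$ a twisted correspondence from $G$ to $R$. Its right action is free and has orbit space $E$.

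Apply Theorem~\ref{thm:factor} to $\tilde E$ and the cover of $E$ by the sets $p\inv(B_i)$. This gives topological correspondences $X$ and $Y$ with free right actions and with $\Omega\simeq\tilde E$. The three spaces
\[
X=\bigsqcup_i(N\times_BE)|_{B_i},\qquad Y=\bigsqcup_{i,j}E|_{B_i\cap B_j},\qquad\Omega=\bigsqcup_jE|_{B_j}
\]
are disjoint unions of $\sigma$-compact locally compact Hausdorff spaces, so they are paracompact. The measures of $X$ are Lebesgue measures on planes. Those of $Y$ have positive continuous densities on one or two lines.

The space $\tilde B$ with counting measures is a topological correspondence from $R$ to $B$ with adjoining function $1$. We have $\tilde B\circ\tilde E\simeq E$: here $Z=\tilde E$, averaging sums over the fibres of $\tilde E\to E$, and $m_b=\lambda_b\circ\Av$. Suppose that $\Hils(\tilde E)\simeq\Hils(W)$ for a topological correspondence $W\colon G\to R$. By Corollary~\ref{cor:classical}(iii), $\tilde B\circ W$ is a topological correspondence from $G$ to $B$, and
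\[
\Hils(\tilde B\circ W)\simeq\Hils(\tilde E)\htens\Hils(\tilde B)\simeq\Hils(E).
\]
This contradicts Proposition~\ref{prop:rigid}.
\end{proof}

\end{document}
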